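\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}

\title{Optimal accuracy of multi-step emulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multi-step procedure emulates a large computer experiment by
interpolating residuals on successively finer designs with successively
narrower kernels. Existing bounds on its nominal and numeric error deteriorate
at least exponentially with the number of stages. We remove this dependence.
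For kernels with a Mat\'ern-type spectral tail, any geometric rate of
refinement and sufficient overlap, the worst-case error at every point is
within a factor $1+\varepsilon$ of the smallest error attainable from the
final design. Optimal Sobolev rates follow. With compactly supported kernels
on quasi-uniform designs, the effect of rounding on the emulator of a Sobolev
function is bounded independently of the sample size. Without the tail
condition, the optimal rate holds if the designs are quasi-uniform and refined
quickly, and counterexamples show that neither requirement can be dropped.
\end{abstract}

\noindent\emph{Keywords:} computer experiment, Gaussian process, multilevel
interpolation, native space, radial basis function, rounding error.

\section{Introduction}

An expensive computer code $f$ is usually explored through an emulator, a
cheap function fitted to a set of runs. The standard emulator is the kernel,
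or Gaussian process (GP), interpolator. When there are many runs, the choice of
kernel poses a dilemma. A wide kernel approximates well, but gives a dense and
ill-conditioned linear system. A kernel whose support shrinks with the spacing
of the design gives a sparse and well-conditioned system, but the interpolator
then fails to converge. The multi-step procedure of Floater and Iske
\cite{FI} aims at the advantages of both. It interpolates on a coarse design
with a wide kernel and then corrects the residual on finer designs with
narrower kernels. Write $\cP$ for the result after $J$ stages, and $n_j$ and
$h_j$ for the size and fill distance of the $j$th design.

Haaland and Qian \cite{HQ} split the error of this procedure into a
\emph{nominal} part, present in exact arithmetic, and a \emph{numeric} part,
caused by rounding, and bounded each. Their nominal bound (Theorem 5.4 there),
like that of \cite{NSW}, takes each kernel to be a rescaled self-convolution
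of the next, so the smoothness required of $f$ doubles with every stage. Their
numeric bound (Theorem 4.2 there) amplifies the machine accuracy by a factor
of order at least $n_1\cdots n_J$. For kernels of one fixed Sobolev order
$\tau$, convergence was proved on the sphere in \cite{LSW} and on bounded
domains by Wendland \cite{W10}. That analysis has recently been extended to
other norms and targets \cite{GKW,SW}, and its contraction factor has been
reduced by Kempf \cite{Kempf}. In all these versions the bound has the form
\begin{equation}\label{old}
\|f-\cP\|_{L_2}\le C\,C_1^J\,h_J^{\tau}\,\|f\|_{H^\tau},\qquad C_1>1 .
\end{equation}
If $h_{j+1}=\mu h_j$, then (\ref{old}) misses the optimal order $\tau$ by
$\log C_1/\log(1/\mu)$, and it gives no convergence unless
$C_1\mu^\tau<1$.

Here we determine when the factor $C_1^J$ can be removed. The main result,
Theorem \ref{main}, concerns kernels whose Fourier transform is asymptotically
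a power. For every $\mu<1$ and $\varepsilon>0$, if each kernel is wide enough
relative to the spacing of the preceding design, then
\[
\|f-\cP\|_{\cN_{\Phi_1}(\Omega)}^2\le(1+\varepsilon)\,
\|f\|_{\cN_{\Phi_1}(\Omega)}^2 ,
\]
where $\cN_{\Phi_1}(\Omega)$ is the native space of the first kernel. The
required ratio of width to spacing does not depend on $J$ or on the designs,
which need not be nested or well separated. It follows that the procedure has,
at every point, almost the worst-case error of dense interpolation with the
widest kernel on the finest design. Theorem \ref{general} treats all kernels
covered by (\ref{old}) when the designs are quasi-uniform and $\mu$ is small.
Theorem \ref{rates} gives the optimal order $h_J^\beta$ for $f\in H^\beta$,
under suitable conditions throughout $d/2<\beta<\tau+1/2$, where $d$ is the
input dimension. For sparse procedures run with machine accuracy $\delta$,
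Corollary \ref{overall} bounds the overall error by
\[
C\,(h_J^{\beta-d/2}+\delta)\,\|f\|_{H^\beta}
\]
in the maximum norm, with $C$ independent of $J$ and of the sample size.
Section \ref{examples} shows that, under the hypotheses of \cite{W10} alone,
an exponential factor in (\ref{old}) is unavoidable.

\section{Multi-step interpolator}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and let
$X_1,\dots,X_J\subset\Omega$ be finite designs. Given values $\xi$ on $X_j$,
their interpolator with kernel $\Phi_j$ is
\[
I_j\xi=\sum_{y\in X_j}\alpha_y\Phi_j(\cdot-y),\qquad
A_j\alpha=\xi,\qquad A_j=\{\Phi_j(x-y)\}_{x,y\in X_j}.
\]
For a function $u$, put $I_ju=I_j(u|_{X_j})$ and $Q_ju=u-I_ju$. The procedure
is
\[
e_0=f,\qquad \cP^j=I_je_{j-1},\qquad e_j=Q_je_{j-1},\qquad
\cP=\sum_{j=1}^J\cP^j=f-e_J .
\]
The fill distance of a design $Y$ is
$h_Y=\sup_{x\in\Omega}\min_{y\in Y}|x-y|$, and its separation distance $q_Y$
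is half the smallest distance between two of its points. A hat denotes the
unitary Fourier transform. Two assumptions are in force throughout.

\begin{assumption}\label{A1}
$\Phi_j(x)=\Psi_j(\theta_jx)$ with $1\le\theta_1\le\dots\le\theta_J$. The
$\Psi_j$ are real, even, continuous and integrable, and for some $\tau>d/2$
and $c_1,c_2>0$,
\[
c_1(1+|\omega|^2)^{-\tau}\le\hat\Psi_j(\omega)\le c_2(1+|\omega|^2)^{-\tau}.
\]
\end{assumption}

\begin{assumption}\label{A2}
There are $\mu\in(0,1)$, $\nu>0$ and numbers $h_0=h_1>\dots>h_J$ with
\[
h_{X_j}\le h_j\le h_*,\qquad \nu\,\theta_jh_{j-1}\le1\quad(1\le j\le J),
\qquad h_{j+1}\le\mu h_j\quad(1\le j<J).
\]
Here $h_*\le1$ is the constant of Lemma \ref{sampling}, which depends only on
$\Omega$ and $\tau$.
\end{assumption}

Thus $\mu$ is the refinement ratio, and the \emph{overlap} $\nu$ is a lower
bound on the width $1/\theta_j$ in units of the preceding fill distance. The
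hypotheses of \cite[Theorem 1]{W10} imply both assumptions, with $\nu$
independent of $\mu$. The following properties are assumed only where stated.

\begin{definition}
The kernels have a \emph{regular tail} if, for some $0<\gamma\le1/2$,
\begin{equation}\label{tail}
\bigl|(1+|\omega|^2)^\tau\hat\Psi_j(\omega)-1\bigr|
\le c_3(1+|\omega|)^{-\gamma}\qquad\text{for all $j$ and $\omega$}.
\end{equation}
The designs are \emph{quasi-uniform} if $q_{X_j}\ge h_j/\rho$ for all $j$. The
procedure is \emph{sparse} if the designs are quasi-uniform, each $\Psi_j$
vanishes outside the unit ball, and $\theta_jh_j\ge c_4>0$ for all $j$.
\end{definition}

Multiplying a kernel by a positive constant does not change its interpolator.
After this normalization, Mat\'ern kernels satisfy (\ref{tail}) with
$\gamma=1/2$. Wendland kernels are obtained by applying
$\phi\mapsto\int_r^\infty s\phi(s)\,ds$ a total of $k$ times to
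$(1-r)_+^\ell$, and have $\tau=k+(d+1)/2$. For $\ell\ge\tau+1/2$ their Fourier
transform is positive and equals
$c|\omega|^{-2\tau}\{1+O(|\omega|^{-2})+O(|\omega|^{\tau-\ell})\}$
\cite{BFFP}, so they too satisfy (\ref{tail}) with $\gamma=1/2$. This includes
the usual Wendland kernels in even dimensions, those in odd dimensions with
$\ell$ raised by one, and both kernels used in Section 6 of \cite{HQ}.
Rescalings by matrices $\Theta_j=\theta_j\Theta$ reduce to the scalar case by
a change of variables. Assumption \ref{A1} by itself also covers matrices
$\Theta_j$ with bounded condition numbers, on taking
$\theta_j=\|\Theta_j\|_2$.

Below, $C$, $c$ and the constants implicit in $\asymp$ are positive and never
depend on $f$, $J$, the stage, the designs, or the scales $h$ and $\theta$.
Unless stated otherwise, they may depend on $\Omega$, on the exponents
involved and on the constants in the hypotheses.

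\section{Nominal and numeric error}

Following \cite{HQ}, we mark computed quantities with a tilde, and call
$f-\cP$ the nominal error and $\cP-\tilde\cP$ the numeric error. This section
introduces the norms to be used and a stability property that controls both
errors.

For $\theta\ge1$ let $\lambda_\theta(\omega)=(\theta^2+|\omega|^2)^{1/2}$. For
a function $U$ on $\R^d$ put
$\|U\|_{s,\theta}=\|\lambda_\theta^s\hat U\|_{L_2}$. For a function $u$ on
$\Omega$ and $s\ge0$, let $\|u\|_{s,\theta}$ be the infimum of
$\|U\|_{s,\theta}$ over extensions $U$ of $u$. The case $\theta=1$ is the
Sobolev norm $\|\cdot\|_{H^s}$. For $s\ge0$ these norms increase with $\theta$,
and
\begin{equation}\label{mono}
\|u\|_{r,\theta}\le\theta^{r-s}\|u\|_{s,\theta}\qquad(r\le s).
\end{equation}
There is a linear extension operator $\cE$ that is bounded from $H^s(\Omega)$
to $H^s(\R^d)$ for all $s\ge0$ (\cite[Chapter VI]{Stein70} and interpolation).
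Since $\lambda_\theta^s\asymp\lambda_1^s+\theta^s$, it follows that, uniformly
in $0\le s\le2\tau$,
\begin{equation}\label{ext}
\|\cE u\|_{s,\theta}\asymp\|u\|_{s,\theta}\asymp
\|u\|_{H^s}+\theta^s\|u\|_{L_2}.
\end{equation}
For a finite set $Y$, write $\|u\|_Y^2=\sum_{y\in Y}|u(y)|^2$. The next lemma
is standard.

\begin{lemma}\label{sampling}
There is $h_*\in(0,1]$ such that the following hold for $h\le h_*$ and finite
$Y\subset\Omega$.
\begin{enumerate}
\item[(a)] If $h_Y\le2h$, then
$\|u\|_{\tau,1/h}\le C(\|u\|_{H^\tau}+h^{d/2-\tau}\|u\|_Y)$ for
$u\in H^\tau(\Omega)$.
\item[(b)] If $q_Y\ge h/\rho$ and $s>d/2$, then
$\|u\|_Y\le Ch^{s-d/2}\|u\|_{s,1/h}$, on $\Omega$ or on $\R^d$. In particular,
$\|u\|_\infty\le Ch^{s-d/2}\|u\|_{s,1/h}$.
\item[(c)] If $q_Y\ge h/\rho$, then any values $\xi$ on $Y$ are taken by a
function $V$ on $\R^d$ with $\|V\|_{\tau,1/h}\le Ch^{d/2-\tau}\|\xi\|_Y$.
\end{enumerate}
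\end{lemma}

\begin{proof}
The sampling inequality \cite[Theorem 4.1]{ALT} states that
$\|u\|_{L_2}\le C(h_Y^\tau\|u\|_{H^\tau}+h_Y^{d/2}\|u\|_Y)$ when $h_Y$ is small
enough. With (\ref{ext}) this gives (a). For (b), pass to an extension, dilate
so that $h=1$, and sum the squared Sobolev embedding inequality over disjoint
balls centered at the points of $Y$. For (c), use smooth bumps of radius
$h/\rho$, which have disjoint supports. The bound is immediate for an integer
order $s\ge\tau$ in place of $\tau$, and (\ref{mono}) then gives it for $\tau$.
\end{proof}

Suppose that $h\le h_*$ and $\theta h\le\max(1,1/\nu)$. By (\ref{mono}) and
part (a), if $u$ vanishes on a set with fill distance at most $h$, then
\begin{equation}\label{zeros}
\|u\|_{r,\theta}\le Ch^{\tau-r}\|u\|_{H^\tau}\qquad(0\le r\le\tau).
\end{equation}
Also, for $s\ge\beta\ge0$, cutting the Fourier transform of an extension of
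$f\in H^\beta(\Omega)$ at $|\omega|=1/h$ gives a decomposition
\begin{equation}\label{split}
f=v+g,\qquad
\|v\|_{\beta,1/h}+h^{s-\beta}\|g\|_{s,\theta}\le C\|f\|_{\beta,\theta}.
\end{equation}

For an even weight $w\asymp\lambda_\theta^{2\tau}$, put
$\langle U,V\rangle_w=\int\hat U\,\overline{\hat V}\,w$, and let $E_wu$ be the
extension of $u\in H^\tau(\Omega)$ of least norm for this inner product. It is
orthogonal to all functions that vanish on $\Omega$. Hence
\begin{equation}\label{aw}
a_w(u,v):=\langle E_wu,E_wv\rangle_w=\langle E_wu,V\rangle_w
\qquad\text{for every extension $V$ of $v$}.
\end{equation}
Let $a_j$ be the form $a_w$ for the weight
$w_j(\omega)=\theta_j^{2\tau}/\hat\Psi_j(\omega/\theta_j)$, and put
$\|u\|_{(j)}^2=a_j(u,u)$. By the Fourier description of native spaces and of
their restrictions \cite[Chapter 10]{W05},
\[
\|u\|_{(j)}^2=(2\pi)^{d/2}\theta_j^{2\tau-d}\|u\|^2_{\cN_{\Phi_j}(\Omega)}
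\asymp\|u\|_{\tau,\theta_j}^2 ,
\]
and $Q_j$ is the $a_j$-orthogonal projection onto the functions vanishing on
$X_j$. In particular, (\ref{zeros}) gives
\begin{equation}\label{onestep}
\|\cP^j\|_{(j)}\le\|e_{j-1}\|_{(j)}\le C\|e_{j-1}\|_{H^\tau}\qquad(j\ge2).
\end{equation}
The constants in (\ref{zeros}), (\ref{split}) and (\ref{onestep}) do not
depend on $\mu$, nor on $\nu$ when $\nu\ge1$. Passing from one native norm to
the next as in (\ref{onestep}) costs a constant at every stage, and this is
the origin of $C_1^J$ in (\ref{old}). The following property says that the
cost does not accumulate.

\begin{definition}
The procedure is \emph{$K$-stable} if
$\|Q_k\cdots Q_ju\|_{(j)}\le K\|u\|_{(j)}$ for all $1\le j\le k\le J$ and all
$u\in H^\tau(\Omega)$.
\end{definition}

Theorems \ref{main} and \ref{general} establish stability with $K$ independent
of $J$. Their proofs do not use Section \ref{numeric}. For $j\le k$, let
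$D_{kj}=Q_k\cdots Q_{j+1}I_j$, with $D_{jj}=I_j$. This operator describes the
effect at stage $k$ of data entered at stage $j$. Telescoping gives
\begin{equation}\label{telescope}
\id-Q_k\cdots Q_1=\sum_{j=1}^kD_{kj},
\end{equation}
which is a form of the nodal representation in \cite{GKW}.

\begin{prop}\label{Dprop}
If the procedure is $K$-stable and the designs are quasi-uniform, then
\[
\|D_{kj}\xi\|_{\tau,1/h_k}\le Ch_j^{d/2-\tau}\|\xi\|_{X_j}.
\]
\end{prop}

\begin{proof}
The interpolator has the least native norm among functions with the given
values, so Lemma \ref{sampling}(c) gives
\begin{equation}\label{Ibound}
\|I_j\xi\|_{(j)}\le Ch_j^{d/2-\tau}\|\xi\|_{X_j}.
\end{equation}
Lemma \ref{sampling}(a) now proves the case $k=j$. For $k>j$, use
$\|I_j\xi\|_{(j+1)}\le C\|I_j\xi\|_{\tau,1/h_j}$, then stability of the stages
$j+1,\dots,k$, and then (\ref{zeros}) with $h=h_k$.
\end{proof}

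\section{Numeric accuracy}\label{numeric}

\subsection{Single-stage interpolator}

The following localization property is known \cite{DW}. We recall its proof,
which is the argument of \cite{DMS} for band matrices. Let $\mathbf 1_y$ be the
data equal to one at $y$ and zero elsewhere. For a matrix, $\|\cdot\|_\infty$
is the largest absolute row sum.

\begin{lemma}\label{local}
Suppose the procedure is sparse. Then each ball of radius $1/\theta_j$ contains
at most $C$ points of $X_j$, we have
$\|A_j\|_\infty+\|A_j^{-1}\|_\infty\le C$, and for a constant $\kappa>0$,
\[
|I_j\mathbf 1_y(x)|\le Ce^{-2\kappa|x-y|/h_j}\qquad(x\in\Omega,\ y\in X_j).
\]
\end{lemma}

\begin{proof}
The first claim follows by comparing volumes, and it bounds $\|A_j\|_\infty$.
By (\ref{Ibound}), which does not use stability,
\[
\xi'A_j^{-1}\xi=\|I_j\xi\|_{\cN_{\Phi_j}(\Omega)}^2
\le C(\theta_jh_j)^{d-2\tau}\|\xi\|_{X_j}^2\le C\|\xi\|_{X_j}^2 .
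\]
So the spectrum of $A_j$ lies in a fixed interval $[c,C]$. In the series
$A_j^{-1}=C^{-1}\sum_{m\ge0}(\id-A_j/C)^m$, the $m$th power has spectral norm
at most $(1-c/C)^m$, and its $(x,y)$ entry vanishes when $|x-y|>m/\theta_j$.
Thus the entries of $A_j^{-1}$ decay exponentially in $|x-y|/h_j$, which gives
the remaining claims.
\end{proof}

\subsection{Multi-step interpolator}

A perturbation made at one stage is damped geometrically by the later stages.

\begin{theorem}\label{damping}
If the procedure is sparse and $K$-stable, then
\[
\|D_{kj}\xi\|_\infty\le
C(k-j+1)^{d/2}\mu^{(k-j)(\tau-d/2)}\|\xi\|_\infty .
\]
Consequently $\|\cP\|_\infty\le C\|f\|_\infty$ for every bounded $f$. That is,
the Lebesgue constant is bounded independently of $J$ and of the sample size.
\end{theorem}

\begin{proof}
Let $i\ge j$, and suppose $|u(z)|\le e^{-\kappa|z-y|/h_j}$ on $\Omega$. Since
$h_i\le h_j$, Lemma \ref{local} and the triangle inequality give
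\[
|I_iu(x)|\le Ce^{-\kappa|x-y|/h_j}\sum_{z\in X_i}e^{-\kappa|x-z|/h_i}
\le Ce^{-\kappa|x-y|/h_j}.
\]
By induction,
$|D_{kj}\mathbf 1_y(x)|\le C_0^{k-j+1}e^{-\kappa|x-y|/h_j}$ for a constant
$C_0$. Fix $x$ and $R\ge1$, and split $\xi$ into its part within distance
$Rh_j$ of $x$ and the rest. The first part has at most $CR^d$ entries, and we
apply Proposition \ref{Dprop} and Lemma \ref{sampling}(b) to it. To the second
we apply the bound just proved. This gives
\[
|D_{kj}\xi(x)|\le C\bigl\{(h_k/h_j)^{\tau-d/2}R^{d/2}
+C_0^{k-j+1}e^{-\kappa R/2}\bigr\}\|\xi\|_\infty .
\]
Taking $R$ to be a large constant multiple of $k-j+1$ proves the first claim.
The second follows from (\ref{telescope}).
\end{proof}

We use the rounding model of \cite[Section 4]{HQ}, with maximum norms in place
of Euclidean norms and with the kernel evaluated only on its support. Thus the
computed quantities satisfy
\[
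\tilde A_j\tilde\alpha^j=\Bigl(\tilde f-\sum_{k<j}\tilde\cP^k\Bigr)\Big|_{X_j},
\qquad
\tilde\cP^j=\sum_{y\in X_j}\tilde\alpha^j_y\tilde\Phi_j(\cdot-y),\qquad
\tilde\cP=\sum_{j=1}^J\tilde\cP^j,
\]
where $\tilde\Phi_j(x)=0$ for $|x|>1/\theta_j$ and
\begin{equation}\label{model}
\|\tilde f-f\|_\infty\le\delta\|f\|_\infty,\qquad
\|\tilde A_j-A_j\|_\infty\le\delta\|A_j\|_\infty,\qquad
\|\tilde\Phi_j-\Phi_j\|_\infty\le\delta .
\end{equation}

\begin{theorem}\label{rounding}
Suppose the procedure is sparse and $K$-stable, and (\ref{model}) holds. There
are constants $c$ and $C$ such that, if $J\delta\le c$, then
\[
\|\cP-\tilde\cP\|_\infty\le C\delta\sum_{j=0}^{J-1}\|e_j\|_\infty .
\]
In particular, the numeric error is at most $CJ\delta\|f\|_\infty$ for every
bounded $f$.
\end{theorem}

\begin{proof}
For small $c$, each $\tilde A_j$ is invertible by Lemma \ref{local}. Let
$\bar\cP^j=\sum_y\tilde\alpha^j_y\Phi_j(\cdot-y)$, so that
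$\|\tilde\cP^j-\bar\cP^j\|_\infty\le C\delta\|\tilde\alpha^j\|_\infty$. Put
$v_k=\sum_{j\le k}(\bar\cP^j-\cP^j)$, and define $\xi_j$ by
\begin{equation}\label{defect}
A_j\tilde\alpha^j=(e_{j-1}-v_{j-1})|_{X_j}+\xi_j .
\end{equation}
Then $v_j=Q_jv_{j-1}+I_j\xi_j$, and so $v_k=\sum_{j\le k}D_{kj}\xi_j$. With
$M=\max_j\|\xi_j\|_\infty$, Theorem \ref{damping} gives $\|v_k\|_\infty\le CM$.
By (\ref{defect}) and Lemma \ref{local},
$\|\tilde\alpha^j\|_\infty\le C(\|e_{j-1}\|_\infty+M)$. On the other hand,
\[
\xi_j=(A_j-\tilde A_j)\tilde\alpha^j
+\Bigl(\tilde f-f-\sum_{k<j}(\tilde\cP^k-\bar\cP^k)\Bigr)\Big|_{X_j}.
\]
Since $e_0=f$, this yields $M\le C\delta(\sum_{j<J}\|e_j\|_\infty+JM)$. For
small $c$ the last term can be absorbed on the left. The identity
$\tilde\cP-\cP=v_J+\sum_j(\tilde\cP^j-\bar\cP^j)$ now gives the bound. Finally,
$\|e_j\|_\infty\le C\|f\|_\infty$ by Theorem \ref{damping}.
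\end{proof}

\section{Nominal accuracy}

A residual that vanishes on a fine design consists mostly of high frequencies,
and under (\ref{tail}) the weights $w_j$ nearly agree at high frequencies. The
same principle underlies the efficiency of kriging with a misspecified or
tapered covariance \cite{Stein99,FGN}. To apply it here, we must carry it from
$\R^d$ to $\Omega$ and then sum the resulting errors over all stages.

\subsection{Comparison of native spaces}

Write $E_\theta$ and $b_\theta$ for $E_w$ and $a_w$ when
$w=\lambda_\theta^{2\tau}$. The proof of the next lemma adapts Savar\'e's
method of localized translations \cite{Savare}, which was applied to the
fractional Laplacian in \cite{BN}.

\begin{lemma}\label{half}
For $0\le t<1/2$, $\theta\ge1$ and $u\in H^\tau(\Omega)$, we have
$\|E_\theta u\|_{\tau-t,\theta}\le C\|u\|_{\tau-t,\theta}$.
\end{lemma}

\begin{proof}
In this proof write $\lambda=\lambda_\theta$,
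$\|\cdot\|_s=\|\cdot\|_{s,\theta}$, and $\langle\cdot,\cdot\rangle$ for the
inner product of $\|\cdot\|_\tau$ on $\R^d$. Let $\Pi$ be the orthogonal
projection onto the space $\mathcal Z$ of functions vanishing on $\Omega$.
Since $E_\theta u=(\id-\Pi)\cE u$, it suffices by (\ref{ext}) to bound $\Pi$ in
the norm $\|\cdot\|_{\tau-t}$.

Because $\Omega$ is Lipschitz, there is a finite smooth partition of unity on
$\R^d$ with the following properties. Each member $\chi$ is constant outside a
compact set. Each has a truncated open cone $\Gamma$, with vertex at the
origin, such that $(\chi Z)(\cdot+y)\in\mathcal Z$ whenever $Z\in\mathcal Z$
and $y\in\Gamma$. Indeed, in a boundary chart take a short cone pointing into
$\Omega$, and for the member vanishing near $\partial\Omega$ take any short
cone.

The function $\lambda$ is at least one and is $1$-Lipschitz. Hence
$\lambda(\omega)/\lambda(\zeta)\le1+|\omega-\zeta|$, and for some $N=N(\tau)$,
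\[
|\lambda(\omega)^{2\tau}-\lambda(\zeta)^{2\tau}|
\le C(1+|\omega-\zeta|)^N\lambda(\zeta)^\tau\lambda(\omega)^{\tau-1}.
\]
Multiplication by $\chi$ acts on Fourier transforms as a constant plus
convolution with a Schwartz function. Young's inequality therefore gives
\[
\|\chi V\|_s\le C\|V\|_s\quad(s=\tau-1,\tau),\qquad
|\langle\chi Z,V\rangle-\langle Z,\chi V\rangle|\le C\|Z\|_\tau\|V\|_{\tau-1}.
\]

Let $F\in H^{\tau+1}(\R^d)$, $Z=\Pi F$, $y\in\Gamma$ and
$V=\chi Z-(\chi Z)(\cdot+y)$. Then $\chi V\in\mathcal Z$, so
$\langle Z,\chi V\rangle=\langle F,\chi V\rangle$. Also
$\|V\|_{\tau-1}\le|y|\,\|\chi Z\|_\tau$. Since translations are isometries,
\[
\|V\|_\tau^2=2\langle\chi Z,V\rangle\le C\|F\|_{\tau+1}\|V\|_{\tau-1}
\le C|y|\,\|F\|_{\tau+1}\|F\|_\tau .
\]
The left side is
$\int|1-e^{i\omega'y}|^2|\widehat{\chi Z}|^2\lambda^{2\tau}$. For $R\ge1$, the
average of $|1-e^{i\omega'y}|^2$ over $y\in R^{-1}\Gamma$ is a continuous
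function of $\omega/R$ that is positive away from zero and tends to $2$ at
infinity. Averaging, and then summing over the partition, gives
\begin{equation}\label{tailPi}
\int_{|\omega|\ge R}|\widehat{\Pi F}|^2\lambda^{2\tau}
\le CR^{-1}\|F\|_{\tau+1}\|F\|_\tau .
\end{equation}
Let $\Delta_0$ be the Fourier projection onto $|\omega|<\theta$, and let
$\Delta_k$, $k\ge1$, be that onto $2^{k-1}\theta\le|\omega|<2^k\theta$. By
(\ref{tailPi}), the operator $\Delta_k\Pi\Delta_l$ has norm at most
$C2^{-|k-l|/2}$ with respect to $\|\cdot\|_\tau$ when $k>l$. By
self-adjointness this holds for all $k$ and $l$. Now
$\|F\|_{\tau-t}^2\asymp\sum_k(2^k\theta)^{-2t}\|\Delta_kF\|_\tau^2$, and
$\sum_{m\in\Z}2^{-(1/2-t)|m|}$ is finite. Young's inequality for sequences
completes the proof.
\end{proof}

\begin{prop}\label{compare}
Suppose the kernels have a regular tail, and let $0<t<\gamma$. For
$u,v\in H^\tau(\Omega)$,
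\begin{align}
|a_j(u,v)-a_1(u,v)|&\le
C\theta_j^t\|u\|_{\tau,\theta_j}\|v\|_{\tau-t,\theta_j},\label{cmp1}\\
|a_1(u,v)|&\le C\|u\|_{\tau+t,\theta_1}\|v\|_{\tau-t,\theta_1},\label{cmp2}
\end{align}
where $C$ does not depend on $\mu$ or $\nu$.
\end{prop}

\begin{proof}
Put $N_\theta=\theta^t\|u\|_{\tau,\theta}\|v\|_{\tau-t,\theta}$. Suppose that
$w\asymp\lambda_\theta^{2\tau}$ and
$|w-\lambda_\theta^{2\tau}|\le C\theta^t\lambda_\theta^{2\tau-t}$. Applying
(\ref{aw}) to both forms, and then the Cauchy--Schwarz inequality and Lemma
\ref{half}, we get
\[
|a_w(u,v)-b_\theta(u,v)|
=\Bigl|\int\widehat{E_wu}\;\overline{\widehat{E_\theta v}}\,
(w-\lambda_\theta^{2\tau})\Bigr|\le CN_\theta .
\]
By (\ref{tail}), this applies to $w=w_j$ with $\theta=\theta_j$. It also
applies to $w=\lambda_{\theta'}^{2\tau}$ when
$\max(1,\theta/2)\le\theta'\le\theta$. Pass from $\theta_j$ to $\theta_1$ by
repeated halving, with a shorter last step. Since
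$N_{\theta/2}\le2^{-t}N_\theta$, the errors sum to
\[
|a_j(u,v)-b_{\theta_1}(u,v)|\le CN_{\theta_j}.
\]
Using this for $j$ and for $1$ proves (\ref{cmp1}). For (\ref{cmp2}), use it
for $j=1$ together with (\ref{mono}), and note that (\ref{aw}) gives
$|b_{\theta_1}(u,v)|\le
\|u\|_{\tau+t,\theta_1}\|E_{\theta_1}v\|_{\tau-t,\theta_1}$, to which Lemma
\ref{half} applies.
\end{proof}

\subsection{Native space bound}

Inequality (\ref{zeros}) bounds a weak norm of each residual separately. The
next lemma bounds all of them together, without a factor depending on $J$.

\begin{lemma}\label{square}
Let $d/2<\sigma<\tau$ and $r_j=h_j^{\sigma-\tau}\|e_j\|_{\sigma,1/h_j}$. Then,
with $C$ independent of $\nu$,
\[
\sum_{j=1}^Jr_j^2\le
C\Bigl(\|e_J\|_{H^\tau}^2+\sum_{j=2}^J\|\cP^j\|_{H^\tau}^2\Bigr).
\]
\end{lemma}

\begin{proof}
Set $e_j=0$ and $r_j=0$ for $j>J$. Fix $j\le J$ and an integer $L\ge1$. Let $Y$
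be a maximal subset of $X_j$ with mutual distances at least $h_j$, so that
$h_Y\le2h_j$ and $q_Y\ge h_j/2$. The function $u=e_j-e_{j+L}$ equals
$-e_{j+L}$ on $Y$. By (\ref{mono}) and Lemma \ref{sampling}(a) and (b),
\[
h_j^{\sigma-\tau}\|u\|_{\sigma,1/h_j}\le\|u\|_{\tau,1/h_j}
\le C\|u\|_{H^\tau}+Ch_j^{\sigma-\tau}\|e_{j+L}\|_{\sigma,1/h_j}.
\]
Since the norms increase with $\theta$, we have
$h_j^{\sigma-\tau}\|e_{j+L}\|_{\sigma,1/h_j}\le\mu^{L(\tau-\sigma)}r_{j+L}$.
Therefore
\[
r_j\le C\sum_{l=1}^L\|e_{j+l-1}-e_{j+l}\|_{H^\tau}
+C\mu^{L(\tau-\sigma)}r_{j+L},
\]
with $C$ independent of $L$. Choose $L$ so that
$C\mu^{L(\tau-\sigma)}\le1/2$, take $\ell_2$ norms over $j$, and absorb the
last term.
\end{proof}

The main result says that the corrections and the final residual satisfy
Pythagoras' identity, up to a small relative error, in a single norm.

\begin{theorem}\label{main}
Suppose the kernels have a regular tail. Let $\mu\in(0,1)$ be arbitrary and let
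$0<t<\gamma$. There is a constant $C_*$, independent of $\nu$, such that if
$\nu\ge1$ and $\varepsilon:=C_*\nu^{-t}\le1$, then for all
$f\in H^\tau(\Omega)$,
\[
(1-\varepsilon)\|f\|^2_{\cN_{\Phi_1}(\Omega)}\le
\|f-\cP\|^2_{\cN_{\Phi_1}(\Omega)}
+\sum_{j=1}^J\|\cP^j\|^2_{\cN_{\Phi_1}(\Omega)}
\le(1+\varepsilon)\|f\|^2_{\cN_{\Phi_1}(\Omega)} .
\]
Moreover, the procedure is $\sqrt{1+\varepsilon}$-stable.
\end{theorem}

\begin{proof}
No constant in this proof depends on $\nu$. Put
$S=\|e_J\|_{(1)}^2+\sum_{j=1}^J\|\cP^j\|_{(1)}^2$. Expand
$\|e_{j-1}\|_{(1)}^2=\|e_j+\cP^j\|_{(1)}^2$ and sum over $j$. Since
$a_j(\cP^j,e_j)=0$, the result is
\begin{equation}\label{energy}
\|f\|_{(1)}^2-S=2\sum_{j=2}^J\{a_1(\cP^j,e_j)-a_j(\cP^j,e_j)\}.
\end{equation}
Choose $\sigma\in(d/2,\tau)$ with $\sigma\ge\tau-t$, and define $r_j$ as in
Lemma \ref{square}. By (\ref{mono}), $\|e_j\|_{s,1/h_j}\le h_j^{\tau-s}r_j$ for
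$0\le s\le\sigma$. Because $\theta_jh_j\le\theta_jh_{j-1}\le1/\nu\le1$, the
case $s=\tau-t$ gives
\[
\theta_j^t\|e_j\|_{\tau-t,\theta_j}\le\nu^{-t}r_j .
\]
The case $s=0$, with (\ref{ext}) and $\cP^j=e_{j-1}-e_j$, gives
\[
\|\cP^j\|_{\tau,\theta_j}\le C(\|\cP^j\|_{H^\tau}+r_{j-1}+r_j)\qquad(j\ge2).
\]
Apply (\ref{cmp1}) to each term of (\ref{energy}). By the Cauchy--Schwarz
inequality, Lemma \ref{square} and $\|\cdot\|_{H^\tau}\le C\|\cdot\|_{(1)}$,
\[
\bigl|\|f\|_{(1)}^2-S\bigr|
\le C\nu^{-t}\sum_{j=2}^J(\|\cP^j\|_{H^\tau}+r_{j-1}+r_j)\,r_j
\le C_0\nu^{-t}S
\]
for a constant $C_0$. Take $C_*=2C_0$. If $\varepsilon\le1$, then
$S\le2\|f\|_{(1)}^2$, and so
$|\|f\|_{(1)}^2-S|\le\varepsilon\|f\|_{(1)}^2$. This is the stated inequality,
because $\|\cdot\|_{(1)}$ is a multiple of the native norm. Any consecutive
stages $j,\dots,k$ satisfy the same hypotheses with the same constants, which
gives stability.
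\end{proof}

The power function of $\Phi_1$ on the finest design is
\[
P_{\Phi_1,X_J}(x)=\sup\{|g(x)|:\ \|g\|_{\cN_{\Phi_1}(\Omega)}\le1,\
g|_{X_J}=0\}.
\]
Its square is the kriging variance. Since $g$ and $-g$ produce the same data,
no emulator based on $f|_{X_J}$ has worst-case error smaller than
$P_{\Phi_1,X_J}(x)$ on the unit ball of the native space.

\begin{corollary}\label{kriging}
Under the hypotheses of Theorem \ref{main}, for every $x\in\Omega$,
\[
|f(x)-\cP(x)|\le\sqrt{1+\varepsilon}\;P_{\Phi_1,X_J}(x)\,
\|f\|_{\cN_{\Phi_1}(\Omega)} .
\]
If instead $f$ is a centered GP with covariance $\Phi_1$, then the mean squared
error of $\cP(x)$ is at most $1+\varepsilon$ times that of the best linear
predictor based on $f|_{X_J}$.
\end{corollary}

\begin{proof}
The first claim holds because $f-\cP$ vanishes on $X_J$. For the second, write
$\cP(x)=\sum_yp_yf(y)$. Its mean squared error and its squared worst-case error
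on the unit ball both equal
$\|\Phi_1(\cdot-x)-\sum_yp_y\Phi_1(\cdot-y)\|^2_{\cN_{\Phi_1}(\Omega)}$.
\end{proof}

\subsection{Kernels without a regular tail}

For a general weight, a weaker form of Lemma \ref{half} survives. Its proof is
a Hilbert space version of \v{S}ne\u{\i}berg's perturbation argument
\cite{Sneiberg}.

\begin{lemma}\label{small}
There is $t\in(0,\tau-d/2)$ such that
$\|E_{w_j}u\|_{\tau-t,\theta_j}\le C\|u\|_{\tau-t,\theta_j}$ for all $j$ and
$u\in H^\tau(\Omega)$. Both $t$ and $C$ depend only on $\Omega$, $\tau$, $c_1$
and $c_2$.
\end{lemma}

\begin{proof}
Write $w=w_j$ and $\|\cdot\|_s=\|\cdot\|_{s,\theta_j}$, and allow complex
values. Let $TU=\cE(U|_\Omega)$ and $T'=\id-T$, and define
\[
B(U,V)=\langle TU,TV\rangle_w+\langle T'U,T'V\rangle_w .
\]
Then $B(U,U)\ge\frac12\langle U,U\rangle_w\ge m\|U\|_\tau^2$, and by
(\ref{ext}), $|B(U,V)|\le M\|U\|_{\tau-s}\|V\|_{\tau+s}$ for $|s|\le\tau$,
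where $m$ and $M$ are positive constants. Let $\Lambda^z$ be the Fourier
multiplier $\lambda_{\theta_j}^z$. If $\|G\|_\tau=1$ and $\hat G$ has compact
support, then $\varphi(z)=B(\Lambda^zG,\Lambda^{-\bar z}G)$ is entire,
$|\varphi|\le M$ on $|z|\le\tau$, and $\varphi(0)\ge m$. The Schwarz lemma
gives $|\varphi(t)|\ge m/2$ for $0<t\le m\tau/(4M)$. Fix such a $t$ smaller
than $\tau-d/2$. Taking $U=\Lambda^tG$ and using density, we obtain
\[
\tfrac m2\|U\|_{\tau-t}^2\le|B(U,\Lambda^{-2t}U)|\qquad(U\in H^\tau(\R^d)).
\]
Now let $U=E_wu$ and $V=\Lambda^{-2t}U$. Since $T'V$ vanishes on $\Omega$, we
have $\langle U,T'V\rangle_w=0$. Hence
$B(U,V)=\langle\cE u,(T-T')V\rangle_w$. Its modulus is at most
$C\|u\|_{\tau-t}\|V\|_{\tau+t}=C\|u\|_{\tau-t}\|U\|_{\tau-t}$, and the lemma
follows.
\end{proof}

\begin{theorem}\label{general}
For every $\nu>0$ and $\rho>0$ there are $\mu_0>0$ and $K$ such that the
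procedure is $K$-stable whenever the designs are quasi-uniform with constant
$\rho$ and $\mu\le\mu_0$.
\end{theorem}

\begin{proof}
No constant in this proof depends on $\mu$. With $t$ from Lemma \ref{small}, we
first show that
\begin{equation}\label{JB}
\|Q_ju\|_{(j)}\le Ch_j^t\|u\|_{\tau+t,\theta_j},\qquad
\|\cP^j\|_{H^{\tau+t}}\le Ch_j^{-t}\|\cP^j\|_{(j)} .
\end{equation}
The first bound uses the duality argument of \cite{Schaback}, and the second is
a Bernstein inequality of the kind proved in \cite{HR}. With $z=Q_ju$, equation
(\ref{aw}), Lemma \ref{small} and (\ref{zeros}) give
\[
\|z\|_{(j)}^2=a_j(u,z)\le C\|u\|_{\tau+t,\theta_j}\|z\|_{\tau-t,\theta_j}
\le Ch_j^t\|u\|_{\tau+t,\theta_j}\|z\|_{(j)},
\]
which proves the first bound. For the second, split $V\in H^\tau(\R^d)$ at the
frequency $|\omega|=1/h_j$. Replace the high-frequency part by the function of
Lemma \ref{sampling}(c) with the same values on $X_j$. By Lemma
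\ref{sampling}(b) with $s=\tau-t$, this produces $V'$ with $V'=V$ on $X_j$ and
$\|V'\|_{\tau,\theta_j}\le Ch_j^{-t}\|V\|_{\tau-t,\theta_j}$. Therefore
\[
|\langle E_{w_j}\cP^j,V\rangle_{w_j}|=|a_j(\cP^j,V'|_\Omega)|
\le Ch_j^{-t}\|\cP^j\|_{(j)}\|V\|_{\tau-t,\theta_j}.
\]
By duality,
$\|E_{w_j}\cP^j\|_{\tau+t,\theta_j}\le Ch_j^{-t}\|\cP^j\|_{(j)}$, which proves
the second bound.

Put $y_0=\|f\|_{(1)}$ and $y_j=\|e_j\|_{(j)}$. Then $y_1\le y_0$, and
$\|\cP^i\|_{(i)}\le Cy_{i-1}$ for all $i$ by (\ref{onestep}). For $j\ge2$, use
(\ref{split}) to write $f=v+g$ with
$\|v\|_{\tau,1/h_j}+h_j^t\|g\|_{H^{\tau+t}}\le Cy_0$. The function
$u=e_{j-1}-v$ satisfies $\theta_j^\tau\|u\|_{L_2}\le C(y_{j-1}+y_0)$ by
(\ref{zeros}). It also equals $g-\sum_{i<j}\cP^i$. Since $e_j=Q_jv+Q_ju$ and
$\theta_jh_j\le\mu/\nu$, inequalities (\ref{JB}) and (\ref{ext}) give
\begin{align*}
y_j&\le Cy_0+Ch_j^t\bigl(\|u\|_{H^{\tau+t}}+\theta_j^{\tau+t}\|u\|_{L_2}\bigr)\\
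&\le Cy_0+C\sum_{i<j}\mu^{t(j-i)}y_{i-1}+C\mu^ty_{j-1}.
\end{align*}
For $\mu$ small enough, this is at most $Cy_0+\frac12\max_{i<j}y_i$. By
induction $y_j\le Cy_0$ for all $j$, and so
$\|e_J\|_{(1)}\le Cy_J\le C\|f\|_{(1)}$. The same argument applies to any
consecutive stages.
\end{proof}

\subsection{Error bounds for the multi-step interpolator}

We now turn stability into rates. For a single stage, rates for functions
rougher than the native space go back to \cite{NWW}, and rates for smoother
functions are studied in \cite{Schaback,KSW}. A gain of half an order for
surface splines on smooth domains is due to \cite{Johnson}. Note that
$\|f\|_{\beta,\theta_1}\le\theta_1^\beta\|f\|_{H^\beta}$, and that $\theta_1$
stays fixed as stages are added.

\begin{theorem}\label{rates}
Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\beta=\tau$ and the procedure is $K$-stable;
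\item[(ii)] $d/2<\beta<\tau$, the procedure is $K$-stable and the designs are
quasi-uniform;
\item[(iii)] the kernels have a regular tail, $\tau<\beta<\tau+\gamma$,
$X_1\subset\dots\subset X_J$, and $\nu$ exceeds a constant independent of $J$,
the designs and the scales.
\end{enumerate}
Then, for $f\in H^\beta(\Omega)$ and $0\le s\le\min(\beta,\tau)$,
\[
\|f-\cP\|_{H^s}\le Ch_J^{\beta-s}\|f\|_{\beta,\theta_1},\qquad
\|f-\cP\|_\infty\le Ch_J^{\beta-d/2}\|f\|_{\beta,\theta_1}.
\]
\end{theorem}

\begin{proof}
Normalize so that $\|f\|_{\beta,\theta_1}=1$, and let $h=h_J$ and
$b=\min(\beta,\tau)$. By (\ref{mono}) and Lemma \ref{sampling}(b), it suffices
to show that $\|e_J\|_{b,1/h}\le Ch^{\beta-b}$. In case (i) this follows from
stability and (\ref{zeros}).

In case (ii), use (\ref{split}) to write $f=v+g$ with $\|v\|_{\beta,1/h}\le C$
and $\|g\|_{\tau,\theta_1}\le Ch^{\beta-\tau}$. By (\ref{telescope}),
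\[
e_J-v=Q_J\cdots Q_1g-\sum_{j=1}^JD_{Jj}v .
\]
Every design has $q_{X_j}\ge h/\rho$, so $\|v\|_{X_j}\le Ch^{\beta-d/2}$ by
Lemma \ref{sampling}(b). Case (i) and Proposition \ref{Dprop} give
\[
\|e_J-v\|_{\tau,1/h}\le
Ch^{\beta-\tau}\Bigl(1+\sum_{j=1}^J(h/h_j)^{\tau-d/2}\Bigr)
\le Ch^{\beta-\tau}.
\]
By (\ref{mono}), $\|e_J\|_{\beta,1/h}\le C$.

In case (iii), take $\nu\ge1$, let $p=\beta-\tau$, choose $t\in(p,\gamma)$, and
put $y_k=\|e_k\|_{(1)}$. By nestedness, $a_j(\cP^j,e_k)=0$ for all $j\le k$.
Hence
\[
y_k^2=a_1(f,e_k)+\sum_{j=2}^k\{a_j(\cP^j,e_k)-a_1(\cP^j,e_k)\}.
\]
Apply (\ref{cmp2}) with exponent $p$ to the first term and (\ref{cmp1}) with
exponent $t$ to the others. Then (\ref{zeros}) and (\ref{onestep}) give
$y_k\le Ch_k^p+C\sum_{j=2}^k(\theta_jh_k)^ty_{j-1}$, with $C$ independent of
$\nu$. Thus $z_k=h_k^{-p}y_k$ satisfies
\[
z_k\le C+C\nu^{-t}\sum_{i=1}^{k-1}\mu^{(t-p)(k-i)}z_i .
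\]
For large $\nu$, induction bounds $z_k$ by a constant, and (\ref{zeros})
completes the proof.
\end{proof}

For quasi-uniform designs the total number of runs is $n\asymp h_J^{-d}$. The
resulting rates $n^{-\beta/d}$ in $L_2$ and $n^{-\beta/d+1/2}$ in the maximum
norm are the best possible on $H^\beta(\Omega)$ for any method using $n$
function values \cite{NT}.

\begin{corollary}\label{overall}
Under the hypotheses of Theorems \ref{rounding} and \ref{rates},
\[
\|f-\tilde\cP\|_\infty\le C\,(h_J^{\beta-d/2}+\delta)\,\|f\|_{\beta,\theta_1}.
\]
\end{corollary}

\begin{proof}
Theorem \ref{rates}, applied to the first $j$ stages for each $j$, bounds the
sum in Theorem \ref{rounding} by a geometric series.
\end{proof}

\section{Examples}\label{examples}

The examples in this section show that the hypotheses above are needed. All of
them have $d=1$ and nested designs.

First, Theorem \ref{main} requires a lower bound on the overlap. On
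$\Omega=(0,1)$, use dyadic grids and kernels whose support radius is a quarter
of the grid spacing. The distance from $1/3$ to each grid is a third of its
spacing, so $\cP(1/3)=0$ for every $f$ and $J$.

Second, the range of $\beta$ in Theorem \ref{rates} cannot extend beyond
$\tau+1/2$. Take $\Omega=(0,1)$, $J=1$, $\Phi_1(x)=e^{-|x|}$, so that $\tau=1$,
and $X_1=h\Z\cap\Omega$. For $f\equiv1$ we have $\cP(x)=e^{x-h}$ on $(0,h)$,
and so $\|f-\cP\|_{L_2}\ge ch^{3/2}$.

Next, consider Wendland's kernel $\Psi(x)=(1-|x|)_+^3(1+3|x|)$. Its Fourier
transform is a multiple of $\omega^{-4}(2+\cos\omega-3\omega^{-1}\sin\omega)$,
so it satisfies Assumption \ref{A1} with $\tau=2$ but has no regular tail. The
following result shows that the tail condition cannot be dropped from Theorem
\ref{main}, that quasi-uniformity cannot be dropped from Theorem
\ref{general}, and that the loss in (\ref{old}) really occurs under the
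hypotheses of \cite{W10}.

\begin{prop}\label{echo}
Let $\Omega=(-1,3)$, $0<\mu\le1/4$ and $\nu\ge1/h_*$. Use this $\Psi$ at every
stage, with $\theta_j=\mu^{1-j}$. For all large even $J$, there are nested
designs with $h_{X_j}=h_j=\mu^j/\nu$ and a nonzero $f$ such that
\[
\|f-\cP\|_{L_2}\ge c\,(17/16)^{J/4}\,h_J^2\,\|f\|_{H^2}.
\]
\end{prop}

\begin{proof}
Interpolating a narrow bump creates copies of it one support radius away. We
arrange for these copies to add up at a place where there are no data.

Let $J=2m$, $\ell_j=1/\theta_j$ and $\eta=h_J/10$. Let
$\nabla u=u(\cdot+\eta/2)-u(\cdot-\eta/2)$, let $B$ be the centered cardinal
cubic B-spline, and put $g=\nabla[B(\cdot/\eta)]$ and $G(x)=\int_{-\infty}^xg$.
Both $g$ and $G$ are supported in $[-5\eta/2,5\eta/2]$. We have
$\|g\|_{L_2}\asymp\eta^{1/2}$ and $\|g\|_{H^2}\asymp\eta^{-3/2}$, and the norms
of $G$ are smaller by a factor of order $\eta$. With $\delta_x$ denoting a
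point mass,
\[
\Psi^{(4)}=96\delta_0+24\delta_1+24\delta_{-1}-72\cdot\mathbf 1_{[-1,1]},
\qquad \nabla^5u=\eta^3g*u^{(4)} .
\]
Therefore
\[
\psi_j:=\frac{\ell_j^3}{96\eta^3}\nabla^5\Phi_j
=g+\tfrac14g(\cdot-\ell_j)+\tfrac14g(\cdot+\ell_j)
+\frac{3}{4\ell_j}\{G(\cdot-\ell_j)-G(\cdot+\ell_j)\}.
\]

For $k\in\{0,1,2\}^m$, let $x_k=\sum_jk_j\ell_j$,
$W_k=(x_k-3\eta,x_k+3\eta)$ and $|k|=\sum_jk_j$. Since $\mu\le1/4$, the points
$x_k$ lie in $[0,8/3]$ and are at least $\ell_m/3$ apart, so the intervals
$W_k$ have disjoint closures. Let $K_j$ be the set of $k\in\{0,1\}^m$ whose
first nonzero entry is the $j$th; it is empty for $j>m$. With $p=17/16$, define
\[
s_j=p^{j-1}\sum_{k\in K_j}(-\tfrac14)^{|k|}\psi_j(\cdot-x_k),\qquad
s=\sum_{j=1}^Js_j .
\]
Let $f=s$ on the intervals $W_k$ with $k\in K_1\cup\dots\cup K_m$, and let
$f=0$ elsewhere. Then $f\in H^2(\Omega)$.

Choose nested finite sets $Y_j$ that avoid all the $W_k$, have leftmost point
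$-1+h_j$, and have fill distance $h_j$. This is possible because $6\eta<h_J$.
Let $X_j$ consist of $Y_j$ and the points $x_k\pm\eta/2$, $x_k\pm3\eta/2$,
$x_k\pm5\eta/2$ for $k\in K_1\cup\dots\cup K_j$. Then $h_{X_j}=h_j$, and $s_j$
is a combination of translates of $\Phi_j$ centered in $X_j$. Each $s_i$ is
supported in those $W_k$ for which $k_1=\dots=k_{i-1}=0$. Hence
$f-s_1-\dots-s_j$ vanishes on $X_j$. By induction $\cP^j=s_j$, and so $\cP=s$.

It remains to compute the norms. The terms of $s$ involving $G$ have total norm
at most $Cmp^{3m/2}\eta/\ell_m=o(1)$ times that of $g$, in both $L_2$ and
$H^2$. For $k\in K_j$, the coefficient of $g(\cdot-x_k)$ in $s$ is
\[
(-\tfrac14)^{|k|}\Bigl(p^{j-1}-\tfrac1{16}\sum_{i=1}^{j-1}p^{i-1}\Bigr)
=(-\tfrac14)^{|k|}.
\]
The squares of these coefficients sum to $p^m-1$, so
$\|f\|_{H^2}\le Cp^{m/2}\eta^{-3/2}$. For $k=0$, the coefficient is
$-\frac1{16}\sum_{i=1}^mp^{i-1}=1-p^m$, while $f=0$ on $W_0$. Thus
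$\|f-\cP\|_{L_2}\ge cp^m\eta^{1/2}$, and the result follows.
\end{proof}

Finally, the restriction on $\mu$ in Theorem \ref{general} cannot be dropped,
even for equally spaced designs and arbitrarily large overlap.

\begin{prop}\label{grid}
There is a kernel $\Psi$ satisfying Assumption \ref{A1} with $\tau=2$ such
that, for every $\nu$ and $K$, some procedure on $\Omega=(-1,1)$ with
$\Psi_j=\Psi$, consecutive dyadic grids, $\mu=1/2$, overlap $\nu$ and constant
$\theta_jh_j$ is not $K$-stable.
\end{prop}

\begin{proof}
Let $m(\omega)=0.55-0.45\cos\{\pi\log_2(3|\omega|/(2\pi))\}$. Take $\hat\Psi$
smooth, even, positive and equal to $\omega^{-4}m(\omega)$ for $|\omega|\ge1$.
Assumption \ref{A1} holds. Define
\[
M_l=\sum_{n\ge1,\ 3\nmid n}n^{-4}\,m(2\pi2^ln/3).
\]
Since $m(4\omega)=m(\omega)$, we have $M_{l+2}=M_l$. Also
$M_0\le0.1+\sum_{n\ge2}n^{-4}<1/5$ and $M_1\ge1$.

Fix an integer $N\ge0$ with $4^N\ge2\nu$. For large integers $R$, consider
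$h_j=2^{-j-R}$, $X_j=h_j\Z\cap\Omega$ and $\theta_j=4^{-N}/h_j$. Suppose that
all these procedures, for all $J$, are $K$-stable. Dilate by $2^R$ and let
$R\to\infty$ with $J$ fixed. The interpolation operators are orthogonal
projections onto increasing subspaces, so they converge strongly in $H^2(\R)$.
The native norms on $(-2^R,2^R)$ increase to those on $\R$. Hence the procedure
on $\R$ with designs $2^{-j}\Z$ and kernels $\Phi_j=\Psi(2^{j-2N}\,\cdot)$ is
$K$-stable. In particular,
\begin{equation}\label{contra}
\|\cP^J\|_{H^2(\R)}\le C\|f\|_{H^2(\R)}
\end{equation}
for all $J$ and all $f$, real or complex.

Multiply the kernels by constants so that
$\hat\Phi_j(\omega)=\omega^{-4}m(2^{-j}\omega)$ for $|\omega|\ge2^j$. Write
$[F]_j(\omega)=\sum_{k\in\Z}F(\omega+2\pi2^jk)$. Then
$\widehat{\cP^i}=z_i\hat\Phi_i$, where $z_i$ has period $2\pi2^i$. By Poisson
summation, the interpolation conditions are
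\begin{equation}\label{triangular}
\sum_{i\le j}z_i\,[\hat\Phi_i]_j=[\hat f]_j\qquad(1\le j\le J).
\end{equation}
The coefficients of this triangular system are continuous in $\omega$. At
$\omega^*=2\pi2^J/3$ they are
$[\hat\Phi_i]_j(\omega^*)=(2\pi2^j/3)^{-4}M_{j-i}$.

Choose $\omega_0\equiv\omega^*+4\pi\pmod{8\pi}$ with $|\omega_0|\le4\pi$, and
let $\hat f$ be the indicator of $|\omega-\omega_0|<\eta$, with $\eta$ small.
For $|\omega-\omega^*|<\eta$, the right side of (\ref{triangular}) is one if
$j=1$ and zero otherwise. The solution $z_J$ at $\omega^*$ is therefore the
coefficient of $\zeta^{J-1}$ in
\[
\frac{(4\pi/3)^4}{\sum_{l\ge0}M_l\zeta^l}
=(4\pi/3)^4\,\frac{1-\zeta^2}{M_0+M_1\zeta}.
\]
As $M_1/M_0>5$, we get $|z_J(\omega^*)|\ge c\,5^J$. Letting $\eta\to0$ shows
that $\|\cP^J\|_{H^2}/\|f\|_{H^2}$ can be as large as
$c\,5^J(\omega^*)^{-2}\asymp(5/4)^J$. This contradicts (\ref{contra}).
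\end{proof}

\section{Discussion}

For kernels with a regular tail, sparsity costs arbitrarily little nominal
accuracy. Given $\varepsilon$, a refinement ratio and a bound on the mesh
ratio, there is a fixed number of nonzero entries per matrix row that keeps
the multi-step interpolator within a factor $1+\varepsilon$ of dense kriging,
in worst-case error, at every sample size. The same stability property keeps
rounding errors from accumulating. The deterministic bounds hold for all
scales allowed by Assumptions \ref{A1} and \ref{A2}, so they also apply when
the scales are selected from that range by cross-validation or likelihood.

Several questions remain open. The thresholds on $\nu$ and $\mu$ have not been
evaluated numerically, and the constant in the numeric bound depends on the
overlap through $c_4$. The endpoint $\beta=\tau+1/2$ is not covered, and
neither are rescaling matrices with unbounded condition numbers. Finally,
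Propositions \ref{echo} and \ref{grid} do not decide whether the minimal-degree
Wendland kernels in odd dimensions are stable on quasi-uniform designs with
$\mu=1/2$. Raising the exponent $\ell$ by one avoids this question without
changing the Sobolev order of the kernel.

\end{document}
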